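# A short proof of Sauermann's theorem on solutions with distinct variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a translation-invariant system of $m$ linear equations in $k\ge 3m$ variables over $\mathbb F_p$, all of whose $m\times m$ minors are nonzero. Sauermann proved that a subset of $\mathbb F_p^n$ containing no solution with distinct entries has exponentially small density. We give a short, self-contained proof by elementary linear algebra. It works over every finite field, needs only $k\ge 2m+1$, and gives an explicit bound. Combined with the matroid union theorem, it also yields Gijswijt's generalization to tame systems.

## 1. Introduction

Let $q$ be a prime power and let $M$ be an $m\times k$ matrix over $\mathbb F_q$, where $m\ge1$. A *solution in* $A\subseteq\mathbb F_q^n$ is a tuple $x=(x_1,\dots,x_k)\in A^k$ satisfying
$$M_{j1}x_1+\dots+M_{jk}x_k=0\qquad(j=1,\dots,m).$$
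We abbreviate this system to $Mx=0$. The matrix is *balanced* if each row sums to zero. In that case every constant tuple is a solution.

For $k\ge 2m+1$, put
$$\Gamma_{q,m,k}=\min_{0<z\le1}\frac{1+z+\dots+z^{q-1}}{z^{(q-1)m/k}}.$$
The function being minimized is always at least $1$. At $z=1$ it has value $q$ and logarithmic derivative $(q-1)(\frac12-\frac mk)>0$. Hence $1\le\Gamma_{q,m,k}<q$. Throughout, we write
$$\Gamma=\Gamma_{q,m,2m+1}.$$

**Theorem 1.** *Let $k\ge 2m+1$, and let $M$ be a balanced $m\times k$ matrix over $\mathbb F_q$ all of whose $m\times m$ submatrices are invertible. Then every $A\subseteq\mathbb F_q^n$ with $|A|>k^3\,\Gamma^n$ contains a solution whose $k$ entries are distinct.*

Since $3m\ge 2m+1$, this contains Sauermann's main theorem [10, Theorem 1.2], with $C_{p,m,k}=k^3$ and $\Gamma^*_{p,m,k}=\Gamma$.

### Previous results

The polynomial method of Croot, Lev and Pach [2] and Ellenberg and Gijswijt [5], in Tao's slice rank form [13], gives a *nonconstant* solution of any balanced system when $k\ge2m+1$ and $|A|>\Gamma_{q,m,k}^n$. Distinct entries are harder to obtain. Single equations and other special families are treated in [3, 6, 8, 9, 11]. I know of two proofs of Sauermann's theorem in general.

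* **Sauermann [10]** uses two inductions, one on the number of distinct entries and one on a specially designed weight of a solution. Both use random subspace sampling and deletion. The second also uses the Sawin–Tao formula for the slice rank of a tensor supported on an antichain.
* **Gijswijt [7]** proves a stronger theorem on generic solutions of tame systems. It implies Theorem 1 with some bound $C\gamma^n$, $\gamma<q$, in place of $k^3\Gamma^n$. His proof extends the system to one with $k=2m+1$ and analyzes degenerate solutions by matroid union. It then raises the affine rank of solutions by combining a supersaturation theorem, proved by subspace sampling, with a rank estimate for a random contraction of the solution tensor.

### What is new

The new contributions are the proof and the explicit bound. The proof, given in full in Section 2, quotes no result beyond elementary linear algebra. It uses no induction on types of solution, no random choices, no supersaturation, and no lower bound for slice rank.

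We find sets $B\subseteq X\subseteq A$, with $X$ nonempty, that have two properties:

1. At most a $1/k^2$ fraction of the solutions in $X$ have an entry in $B$.
2. For each $i\ne j$, the number of solutions in $X$ with $x_i=x_j$ is at most twice the number with an entry in $B$.

A union bound then finishes the proof. We never need to estimate how many solutions $X$ contains, and this is why supersaturation is unnecessary.

Several ingredients are borrowed. The indicator polynomial and the pigeonhole argument on degrees come from [2, 5, 13], and the monomial count is as in [1]. Lemma 1 is a standard greedy argument for matroids, and is closely related to Edmonds' base packing theorem [4]. Gijswijt [7] also works with $2m+1$ variables and with matrices whose rows and columns are indexed by tuples. The new step is the rank inequality of Lemma 2, applied with a basis chosen to meet few solutions.

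## 2. The proof

Put $\ell=2m+1$ and $d=(q-1)mn/\ell$. Call a monomial in $n$ variables *low* if its total degree is at most $d$ and each exponent is at most $q-1$. Let $N$ be the number of low monomials. For $0<z\le 1$,
$$N\le\sum_{\alpha\in\{0,\dots,q-1\}^n}z^{\alpha_1+\dots+\alpha_n-d}=\left(\frac{1+z+\dots+z^{q-1}}{z^{(q-1)m/\ell}}\right)^n,$$
so $N\le\Gamma^n$.

For $a\in\mathbb F_q^n$, let $v(a)\in\mathbb F_q^N$ list the values of the low monomials at $a$. For $X\subseteq\mathbb F_q^n$, let
$$r(X)=\dim\operatorname{span}\{v(a):a\in X\}\le\Gamma^n.$$
A *basis of $X$* is a subset $B\subseteq X$ such that the vectors $v(b)$, $b\in B$, form a basis of this span. A tuple *meets* $B$ if one of its entries lies in $B$. For a weight function $w$, write $w(Y)=\sum_{a\in Y}w(a)$.

**Lemma 1 (a light basis).** *Let $t>0$, and let $A\subseteq\mathbb F_q^n$ satisfy $|A|>t\,\Gamma^n$. There is a nonempty $X\subseteq A$ such that, for every $w:X\to\mathbb Z_{\ge0}$, some basis $B$ of $X$ has $w(B)\le w(X)/t$.*

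*Proof.* Choose $X\subseteq A$ to maximize $|X|-t\,r(X)$. This quantity is positive for $A$ itself, so $X\neq\emptyset$.

Given $w$, put $X_h=\{a\in X:w(a)\le h\}$ for $h=0,1,2,\dots$. Take a basis of $X_0$, extend it to a basis of $X_1$, and continue until a basis $B$ of $X$ is reached. Then
$$|B\setminus X_h|=r(X)-r(X_h)\le\frac{|X\setminus X_h|}{t},$$
where the inequality holds because $|X_h|-t\,r(X_h)\le|X|-t\,r(X)$. Each $a\in X$ lies outside $X_h$ for exactly $w(a)$ values of $h$. Summing over $h$ therefore gives $w(B)\le w(X)/t$. ∎

**Lemma 2 (a rank bound).** *Let $B$ be a basis of $X$. Let $T:X^\ell\to\mathbb F_q$ be given by a polynomial of total degree at most $\ell d$ in the coordinates of its $\ell$ arguments. View $T$ as a matrix, with some of the arguments indexing the rows and the others indexing the columns. Then*
$$\operatorname{rank}T\le 2\,\bigl|\{x\in X^\ell: T(x)\ne0\text{ and }x\text{ meets }B\}\bigr|.$$

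*Proof.* For $a\in X$, write $v(a)=\sum_{b\in B}c_{ab}\,v(b)$. Define a linear operator $P$ on functions $f:X\to\mathbb F_q$ by
$$(Pf)(a)=f(a)-\sum_{b\in B}c_{ab}\,f(b).$$
Then $P$ fixes every function that vanishes on $B$. It sends every low monomial to zero. Since $u^q=u$ in $\mathbb F_q$, it therefore sends every monomial of degree at most $d$ to zero.

Let $\Pi=P^{\otimes\ell}$ be the operator on functions $X^\ell\to\mathbb F_q$ that applies $P$ in each argument. It sends a product function $\prod_i f_i(x_i)$ to the product function $\prod_i(Pf_i)(x_i)$. Each monomial of $T$ has degree at most $d$ in at least one of the $\ell$ arguments, so $\Pi T=0$. Writing $\delta_x$ for the indicator function of the tuple $x$, we obtain
$$T=T-\Pi T=\sum_{x\in X^\ell}T(x)\,(\delta_x-\Pi\delta_x).$$
Both $\delta_x$ and $\Pi\delta_x$ are product functions, so each summand is a matrix of rank at most $2$. If $x$ does not meet $B$, then $P$ fixes every factor of $\delta_x$, and the summand is zero. ∎

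For $J\subseteq[k]=\{1,\dots,k\}$, let $M_J$ denote the submatrix formed by the columns in $J$, and let $x_J=(x_j)_{j\in J}$.

**Lemma 3 (one extra equation).** *Let $B$ be a basis of $X$. Let $E$ be the set of solutions of $Mx=0$ in $X$, and let $E_B$ consist of those that meet $B$. Let $M'$ be obtained by appending one row to $M$. Suppose that $I,J\subseteq[k]$ are disjoint, of sizes $m+1$ and $m$, and that $M'_I$ and $M_J$ are invertible. Then at most $2|E_B|$ elements of $E$ satisfy $M'x=0$.*

*Proof.* Fix values $x_i\in X$ for all $i\notin I\cup J$. Let $x_i(s)$ denote the $s$th coordinate of $x_i$. As a function of the remaining $\ell$ arguments, the indicator of $Mx=0$ is
$$T=\prod_{j=1}^m\prod_{s=1}^n\Bigl(1-\bigl(M_{j1}x_1(s)+\dots+M_{jk}x_k(s)\bigr)^{q-1}\Bigr).$$
Its degree is at most $(q-1)mn=\ell d$. View $T$ as a zero-one matrix with rows indexed by $x_I\in X^I$ and columns by $x_J\in X^J$.

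Since $M_J$ is invertible, each row contains at most one $1$. The columns thus have disjoint supports, and $\operatorname{rank}T$ equals the number of nonzero columns. Since $M'_I$ is invertible, each column contains at most one position where $M'x=0$, and a zero column contains none.

Hence at most $\operatorname{rank}T$ elements of $E$ have the fixed values and satisfy $M'x=0$. By Lemma 2, $\operatorname{rank}T$ is at most twice the number of elements of $E_B$ with the fixed values. Now sum over all choices of the fixed values. ∎

**Proof of Theorem 1.** Take $X$ from Lemma 1 with $t=k^3$. Let $E$ be the set of solutions in $X$. It is nonempty, because it contains the constant tuples.

Let $w(a)$ be the number of elements of $E$ that have $a$ as an entry. Then $w(X)\le k|E|$. So Lemma 1 gives a basis $B$ of $X$ for which the set $E_B$ of solutions meeting $B$ satisfies
$$|E_B|\le w(B)\le\frac kt\,|E|.\tag{1}$$

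Fix $i<j$, and form $M'$ by appending to $M$ the row of the equation $x_i-x_j=0$. A nonzero vector in the row space of $M$ has fewer than $m$ zero entries, since every $m\times m$ submatrix is invertible. The new row has $k-2\ge m$ zero entries, so $M'$ has rank $m+1$.

Choose a set $I$ of $m+1$ independent columns of $M'$. Let $J$ be any set of $m$ other columns, which exists because $k\ge2m+1$. The matrix $M_J$ is invertible by hypothesis. By Lemma 3 and (1), at most $2|E|/k^2$ elements of $E$ satisfy $x_i=x_j$.

The number of elements of $E$ with a repeated entry is therefore at most
$$\binom k2\cdot\frac{2|E|}{k^2}=\Bigl(1-\frac1k\Bigr)|E|<|E|.$$
So some solution in $X\subseteq A$ has distinct entries. ∎

## 3. Tame systems

This section is not needed for Theorem 1. It shows that the same three lemmas also prove Gijswijt's main theorem [7, Theorem A], with an explicit bound.

Following [7], call an $m\times k$ matrix $M$ of rank $m$ *tame* if, for every $s\ge1$, any $s$ linearly independent equations in its row space together involve at least $2s+1$ variables. Call a solution $x$ *generic* if $\sum_i\mu_ix_i\ne0$ for every $\mu\in\mathbb F_q^k$ outside the row space of $M$. (In [7] this is required only when $\sum_i\mu_i=0$.)

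**Theorem 2.** *Let $M$ be a balanced tame $m\times k$ matrix over $\mathbb F_q$. Every $A\subseteq\mathbb F_q^n$ with $|A|>2kq^k\,\Gamma^n$ contains a generic solution.*

We use the matroid union theorem [12, Section 42.1] in the following form. Given two matroids on $[k]$ with rank functions $\rho'$ and $\rho$, the largest size of $I\cup J$, with $I$ independent in the first and $J$ independent in the second, equals
$$\min_{U\subseteq[k]}\bigl(k-|U|+\rho'(U)+\rho(U)\bigr).\tag{2}$$

*Proof.* Choose $X$, $E$ and $B$ as in the proof of Theorem 1, now with $t=2kq^k$. Then $E\ne\emptyset$, and (1) gives $2|E_B|\le|E|/q^k$.

Fix $\mu$ outside the row space of $M$, and append it to $M$ to form $M'$. Put $\rho(U)=\operatorname{rank}M_U$ and $\rho'(U)=\operatorname{rank}M'_U$. We claim that the minimum (2) is $2m+1$.

For $U=[k]$, the expression in (2) equals $2m+1$. For $U\ne[k]$, the vectors in the row space of $M$ that vanish on $U$ form a space of dimension $s=m-\rho(U)$. Thus $k-|U|\ge2s+1$, by tameness if $s\ge1$ and trivially if $s=0$. Since $\rho'(U)\ge\rho(U)=m-s$, the expression is at least $2m+1$. This proves the claim.

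So there are column sets $I$ and $J$, independent in $M'$ and $M$ respectively, with $|I\cup J|=2m+1$. They must be disjoint and of sizes $m+1$ and $m$. By Lemma 3, at most $|E|/q^k$ elements of $E$ satisfy $\sum_i\mu_ix_i=0$. There are fewer than $q^k$ choices of $\mu$, so some element of $E$ is generic. ∎

**Remark on the constants.** The base $\Gamma$ in both theorems is independent of $k$. For $k=2m+1$ it is exactly the base that the slice rank method gives for nonconstant solutions. Sauermann [10, Section 5] asked whether the base $\Gamma_{p,m,k}$ suffices in her theorem. For $k>2m+1$ the present argument does not answer that question. For particular equations, smaller bases than ours are known; see, for example, [6, 11].
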